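\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ab}{|\cdot|}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{The $p$-adic $D_4\times D_4$ theta correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restriction of the minimal representation of $p$-adic $E_8$ to the split dual pair $Spin_8\times Spin_8$. Weissman showed that a tempered spherical representation with regular parameter is paired with itself and with nothing else. We determine all irreducible quotients, up to conjugation by $O_8$, with no hypothesis on the representations or on $p$. Two representations are paired exactly when they have the same Langlands parameter $\phi$ and their characters of the component group differ by the root numbers of $\phi$ twisted by a tempered representation of $PGL_2$. Every irreducible representation occurs, with infinite multiplicity.
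\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, let $G$ be the split group $Spin_8(F)$ with center $\nu$, and let $\Pi$ be the minimal representation of $E_8(F)$. Weissman proposed the restriction of $\Pi$ to the dual pair $G\times_\nu G$ as the local part of an octonionic Jacquet--Langlands correspondence. For $F=\mathbb Q_p$ and $\pi$ tempered and spherical with regular parameter, he proved that $\pi\boxtimes\pi'$ is a quotient of $\Pi$ if and only if $\pi'\cong\pi$ \cite[\S4]{We}. He expected that these hypotheses could be weakened. Loke and Savin \cite{LS} point out that his quotients have infinite multiplicity. We know of no other work on this $p$-adic correspondence.

Here we remove all the hypotheses. Let $V_1,V_2,V_3$ be the eight-dimensional representations of $G$. A character of $\nu\cong(\mathbb Z/2)^2$ has a nontrivial kernel, so every irreducible representation of $G$ is contained in the pullback of an irreducible representation $\sigma$ of some $SO(V_i)$. Arthur attaches to $\sigma$ a parameter $\phi=\phi_\sigma$ and a character $\eta_\sigma$ of its component group. If $s$ is an involution centralizing $\phi$, write $\phi^s$ for its $(-1)$-eigenspace. An irreducible representation $\tau$ of $PGL_2(F)$ defines a character of the component group,
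$$\ve_\tau(s)=\epsilon(\tfrac12,\phi_\tau\otimes\phi^s,\psi)\,\det\phi^s(-1).$$

\begin{main}
Let $\pi,\pi'$ be irreducible smooth representations of $G$, with $\pi$ contained in an irreducible representation $\sigma$ of $SO(V_i)$. Identify the two members of the dual pair as in \S\ref{setup}.
\begin{enumerate}
\item For every $g\in SO(V_i)$, the space $\Hom_{G\times G}(\Pi,\pi\boxtimes{}^g\pi^\vee)$ is infinite-dimensional.
\item The representation $\pi\boxtimes{}^g\pi'$ is a quotient of $\Pi$ for some $g\in O(V_i)$ if and only if $\pi'$ is contained in an irreducible representation $\sigma'$ of $SO(V_i)$ with
$$\phi_{\sigma'}=\phi_\sigma\quad\text{and}\quad\eta_{\sigma'}=\eta_\sigma\,\ve_\tau$$
for some irreducible tempered representation $\tau$ of $PGL_2(F)$.
\end{enumerate}
\end{main}

Three consequences are worked out in the last section.
\begin{itemize}
\item Any spherical $\pi$, tempered or not, is paired exactly with its conjugates under the adjoint group. This contains Weissman's theorem.
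\item In general, passing to the adjoint group does not make the correspondence one-to-one: a generic representation can be paired with a non-generic one.
\item Two members of one $L$-packet need not be paired.
\end{itemize}
Part (2) uses Arthur's classification and the local Gross--Prasad conjecture; part (1) uses neither. The element $g$ appears in (2) because Arthur's parameters do not separate $O(V_i)$-conjugates. In general we do not determine which $g$ occur.

The method is to restrict $\Pi$ first to $Spin_{16}$. The part which factors through $SO_{16}$ is built from degenerate principal series and from representations with Arthur parameter $\phi_\tau\boxtimes S_8$. Such representations serve as kernels in Ikeda's Miyawaki lifting \cite{I}, studied locally by Atobe \cite{At}, and in Ginzburg's endoscopic liftings \cite{Gi}. We compute the resulting correspondences by taking Bessel models along the chain
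$$SO_8\times SO_8,\quad SO_7\times SO_5,\quad SO_4\times SO_4,\quad SO_3\times SO_1 .$$
The idea of comparing signs in a theta correspondence with Gross--Prasad signs is familiar from Gan and Ichino \cite{GI}.

\section*{Background and notation}

Representations are smooth, and $\psi$ is a fixed nontrivial character of $F$. The exponent $e(\chi)$ of a character of $F^\times$ is defined by $|\chi|=\ab^{e(\chi)}$. We put $\cS=C_c^\infty(F^\times)$. As in \cite{BZ}, a representation of a vector group is the space of compactly supported sections of a sheaf on the dual group, whose stalks are the twisted coinvariants.

For a quadratic space $(A,q)$, the image of $Spin(A)$ in $SO(A)$ is $\Omega(A)$. A superscript $c$ denotes conjugation by an element of $O(A)\setminus SO(A)$. We call $\sigma,\sigma'$ \emph{equivalent}, and write $\sigma\sim\sigma'$, if $\sigma'$ is isomorphic to $\sigma$ or $\sigma^c$. One has $\sigma^\vee\sim\sigma$ for irreducible $\sigma$.

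We use $\times$ and $\rtimes$ for normalized induction. We write $r_k$ for the normalized Jacquet module along the stabilizer of an isotropic $k$-space, summed over both families if there are two. Its \emph{central exponents} are those of the center of $GL_k$. A \emph{string} of a representation is an irreducible cuspidal subquotient $(\tau_1,\dots,\tau_r)$ of its normalized Jacquet module for an isotropic flag ending in a Lagrangian. Interchanging adjacent characters whose ratio is not $\ab^{\pm1}$ gives another string of the same representation.

We quote four groups of results.

\smallskip\noindent
\textbf{(L)} \cite{A,AG,M,X} Let $SO(A)$ be quasi-split. Equivalence classes of irreducible representations correspond bijectively to pairs $(\phi,\eta)$ with $\eta(-1)=1$, compatibly with temperedness and the Langlands classification. Here $\phi$ is viewed as a self-dual representation of $W_F\times SL_2(\mathbb C)$. For even $\dim A$, conjugation by a similitude of factor $u$ multiplies $\eta$ by $s\mapsto\det\phi^s(u)$. A change of Whittaker datum multiplies $\eta$ by a character of this form, and generic representations have $\eta$ of this form.

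The infinitesimal character $\lambda_\sigma(\gamma)=\phi_\sigma(\gamma,\mathrm{diag}(|\gamma|^{1/2},|\gamma|^{-1/2}))$ is compatible with parabolic induction. Thus for $\gamma\in W_F$ there is an element $z^A_\gamma$ of the Bernstein center acting on each $\sigma$ by $\tr\lambda_\sigma(\gamma)$. A given $\lambda$ comes from finitely many $\sigma$, and from at most one tempered $\phi$. The Arthur packet of a local parameter contains the associated $L$-packet, and $\lambda$ is constant on it.

\smallskip\noindent
\textbf{(T)} \cite{T} Arthur's multiplicity formula holds for totally definite special orthogonal groups that are quasi-split at all finite places.

\smallskip\noindent
\textbf{(GP)} \cite{GGP,Wa,MW2} For $\phi_o$ symplectic and $\phi_e$ orthogonal of even dimension, put
$$\ve(\phi_o,\phi_e)=\epsilon(\tfrac12,\phi_o\otimes\phi_e,\psi)\det\phi_e(-1)^{\dim\phi_o/2}.$$
This sign is multiplicative in each variable. Consider an odd and an even space with quasi-split groups, one obtained from the other by adding a line and hyperbolic planes. Let $\sigma_o,\sigma_e$ be irreducible tempered representations with data $(\phi_o,\eta_o)$ and $(\phi_e,\eta_e)$. The Bessel multiplicity $m(\sigma_o,\sigma_e)$ is nonzero if and only if
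$$\eta_o(s)=\ve(\phi_o^s,\phi_e)\quad\text{and}\quad\eta_e(s)=\ve(\phi_o,\phi_e^s)\quad\text{for all }s.$$
The Whittaker datum used for $\eta_e$ depends only on the Witt class of the odd space.

\smallskip\noindent
\textbf{(D)} (\cite{J}; see also \cite[\S5]{GQT}, \cite[\S3]{HS}.) Let $I_m(\chi)=(\chi\circ\det)\rtimes1$ on split $SO_{2m}$, with $\chi=\chi_0\ab^e$ and $\chi_0$ unitary. It is reducible exactly when $\chi_0^2=1$, $e\in\frac{m-1}2+\mathbb Z$ and $0<|e|\le\frac{m-1}2$. It is then non-split of length two. For unramified $\chi$, the spherical constituent is the quotient if $e>0$ and the submodule if $e<0$. For even $m$, the irreducible quotient of $I_m(\chi)$ embeds in $I_m(\chi^{-1})$.

\smallskip
Let $[\chi]_j$ be the character of $GL_j$ contained in $\chi\ab^{(1-m)/2}\times\chi\ab^{(3-m)/2}\times\cdots$. By the geometric lemma, $r_kI_m(\chi)$ has a filtration with quotients, up to $c$,
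\begin{equation}\label{geom}
\bigl([\chi]_j\times[\chi^{-1}]_l\bigr)\boxtimes I_{m-k}(\chi\ab^{(j-l)/2}),\qquad j+l=k.
\end{equation}
When $k=m$, the parity of $l$ is determined by the family of the Lagrangian.

\section{Structure theory}

\subsection{The subgroup $Spin_{16}$}\label{setup}
The dual pair comes from the decomposition $\mathfrak e_8=\mathfrak g\oplus\mathfrak g\oplus\bigoplus_iV_i\otimes V_i$. Fix $i$. Then $\mathfrak g\oplus\mathfrak g\oplus V_i\otimes V_i=\mathfrak{so}(V)$, where $V=V_i\oplus V_i$ carries a form $q\oplus uq$ with $u$ a unit. We compose the second embedding of $G$ with an element of $G_{ad}(\mathcal O_F)$ to arrange $u=-1$. This has no effect on spherical representations.

The half-spin module $\mathfrak e_8/\mathfrak{so}(V)$ has vectors fixed by the diagonal $G$, and the other half-spin module has none. So the former contains the pure spinor of the diagonal Lagrangian. We define $I(\chi)=I_8(\chi)$ using the family of this Lagrangian. A torus-stable Lagrangian $L$ is in this family exactly when half of the weight $\det_L$ is a root of $E_8$. We allow any smooth $F^\times$-module $\cA$ in place of $\chi$.

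Let $z$ generate the kernel of $Spin(V)\to SO(V)$. It has the same image in $E_8$ as the generator of the kernel of either map $G\to SO(V_i)$. Put
$$\Pi^+=\Pi^{\langle z\rangle},\qquad\Pi^\sharp=\Ind_{\Omega(V)}^{SO(V)}\Pi^+ .$$
Then $\Pi^\sharp$ is unitarizable and isomorphic to its twists by characters of the spinor norm.

\subsection{The minimal representation}
We need two facts about $\Pi$. The Jacquet modules in them are unnormalized.

\smallskip\noindent
\textbf{(M1)} \cite[Theorems 1.1 and 6.1]{MS}, \cite{GS}. Let $Z$ be the center of the radical of the Heisenberg parabolic of $E_8$. Let $\mathcal C$ be the cone of highest weight vectors in the $56$-dimensional space of characters of that radical. There is an exact sequence
$$0\to C_c^\infty(\mathcal C)\to\Pi_Z\to\Pi(E_7)|\det|^3\oplus|\det|^5\to0 ,$$
with $E_7$ acting geometrically on the first term. The center of the Levi acts trivially on the minimal representation $\Pi(E_7)$. As an $E_6$-module, $\Pi(E_7)$ contains $C_c^\infty(\mathcal C')$, where $\mathcal C'$ is the cone of highest weight vectors in the $27$-dimensional module.

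\smallskip\noindent
\textbf{(M2)} Let $\pm e_a\pm e_b$ be the roots of $Spin(V)$. Let $P_E=M_EN_E$ be the parabolic of $E_8$ of type $D_7$ defined by $e_1$, and write $t=e_1$. Then
$$\Pi_{N_E}=\Pi(D_7)|t|^5\oplus|t|^6 ,$$
and the minimal representation $\Pi(D_7)$ has a string beginning with $\ab^{-5}$. This is read off from the Iwahori-fixed vectors, which form the reflection representation \cite{S,GS}. The characters of $N_E$ form a half-spin module of $Spin_{14}$. For $\xi\ne1$, the space $\Pi_{N_E,\xi}$ is a line if $\xi$ is a pure spinor, and is zero otherwise. This is the theorem of \cite{MW1,V} applied to the character expansion of $\Pi$ \cite{S,GS}.

\subsection{Square-zero representations}
Let $W$ be an isotropic subspace of a split even-dimensional space. The unipotent radical of its stabilizer is $N(W)=\exp(W\wedge W^\perp)$. For $\xi\in\Hom(W,W^\perp/W)$, define a character by $\psi_\xi(\exp w\wedge v)=\psi(\langle\xi w,v\rangle)$. If $W=Fw$ and $\xi w=x$, we write $N(w)$ and $\psi_x$.

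\begin{defn}
A representation $X$ is \emph{square-zero} if, whenever $X_{N(W),\psi_\xi}\neq0$, the space $W^+=W+\xi(W)$ is isotropic and $N(W^+)$ acts trivially on $X_{N(W),\psi_\xi}$.
\end{defn}

This property passes to subquotients. It also passes to $r_kX$, viewed as a representation of the smaller orthogonal group. It implies that
\begin{equation}\label{nogen}
\text{for $k\ge3$, no $GL_k$-constituent of $r_kX$ is generic.}
\end{equation}
Indeed, a Whittaker functional for a flag $w_1,w_2,\dots$ transforms under $N(w_1)$ by $\psi_{w_2}$, but is not invariant under $N(\langle w_1,w_2\rangle)$.

\begin{lem}\label{lines}
It suffices to check the definition when $\dim W=1$.
\end{lem}
\begin{proof}
Let $0\ne w\in W$, and let $y\in W^\perp$ represent $\xi w$. The space $X_{N(W),\psi_\xi}$ is a quotient of the $\psi_\xi$-coinvariants of $\exp(w\wedge W^\perp)$. These are the sections of a sheaf on $(y+W)/Fw$ with stalks $X_{N(w),\psi_x}$. All such $x$ have $q(x)=q(y)$, so $q(y)=0$. Hence $W^+$ is isotropic.

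The group $N(W^+)$ is generated by $\exp(W\wedge W^{+\perp})$, which lies in $\ker\psi_\xi$, and by the elements $g=\exp(y\wedge v)$ with $y\notin W$ as above and $v\in W^{+\perp}$. All of these preserve each stalk. For $x\in y+W$ we have $g=n_x\exp(x\wedge v)$ with $n_x\in\exp(W\wedge W^{+\perp})$. By hypothesis, $g$ acts as $n_x$ on the stalk at $x$. So every section is a finite sum of sections $f$ with $gf=n_xf$ for some $x$. Therefore $g$ acts trivially on $X_{N(W),\psi_\xi}$.
\end{proof}

\begin{lem}\label{sq}
The representations $I_m(\chi)$ and $\Pi^\sharp$ are square-zero.
\end{lem}
\begin{proof}
A Lagrangian $L\not\ni w$ determines a Lagrangian $L_0\subset w^\perp/w$, and its stabilizer in $N(w)$ is $\exp(w\wedge L_0)$. So for $x\ne0$, the space $I_m(\chi)_{N(w),\psi_x}$ consists of sections of a line bundle over the set of $L_0$ containing $x$. This set is empty unless $x$ is isotropic, and then $N(\langle w,x\rangle)$ acts trivially on the base and on the fibres.

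For $\Pi^\sharp$ it is enough to treat $\Pi$. Let $W=\langle w_1,w_2\rangle$ be an isotropic plane. Then $N(W)$ lies in a Heisenberg radical of $E_8$, with the same center. The $56$-dimensional module is $\Hom(W,W^\perp/W)\oplus F^{32}$, and $SL(W)\subset E_7$ acts trivially on $F^{32}$. The moment map of $E_7$ vanishes on $\mathcal C$, and its $\mathfrak{sl}(W)$-component is the Gram matrix of $\xi$. So $\xi(W)$ is isotropic for all $(\xi,\zeta)\in\mathcal C$. Given a non-isotropic $x$, choose $w_2\perp x$. Then (M1) shows that $\Pi_{N(w_1),\psi_x}=0$.

Suppose that $N(W)$ acts nontrivially on $\Pi_{N(w_1),\psi_{w_2}}$. Then for some $\xi\ne0$ with $\xi w_1=0$, the group $N(w_1)\cap SL(W)$ acts by a nontrivial character on a nonzero quotient of $\Pi_{N(W),\psi_\xi}$. But that space is $C_c^\infty(\{\zeta:(\xi,\zeta)\in\mathcal C\})$, on which this group acts trivially. Now apply Lemma \ref{lines}.
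\end{proof}

\subsection{Restriction to $SO_{16}$}
Let $\tau$ be an irreducible square-integrable representation of $PGL_2(F)$. Define $\Sigma_n(\tau)$, a representation of split $SO_{4n}$, as the unique irreducible submodule of
$$\begin{cases}\tau|\det|^{1/2-n}\times\cdots\times\tau|\det|^{-3/2}\times\tau|\det|^{-1/2}\rtimes1&\text{if $\tau$ is supercuspidal},\\ I_{2n}(\chi_0\ab^{1/2})&\text{if }\tau=\chi_0\St.\end{cases}$$

\begin{thm}\label{res}
We have $\Pi^\sharp=\Pi_{ps}\oplus\Pi_{sc}$, where $\Pi_{ps}$ is a quotient of $I(\cS)$, and $\Pi_{sc}$ is a direct sum of representations equivalent to $\Sigma_4(\tau)$ with $\tau$ supercuspidal. The quotients of $\Pi^\sharp$ include $I(\chi)$ for every unitary $\chi$ and, up to equivalence, $\Sigma_4(\tau)$ for every square-integrable $\tau$.
\end{thm}
\begin{proof}
Let $\Pi_{ps}$ be the sum of the principal series Bernstein components, and $\Pi_{sc}$ the sum of the others.

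\emph{Step 1: the module $r_1\Pi^\sharp$.} Let $v_{\pm1},\dots,v_{\pm8}$ be the weight basis of $V$. The center of $N_E$ is $N(v_1)$. By (M2), the kernel of $\Pi_{N(v_1)}\to\Pi_{N_E}$ is compactly induced from a character of the stabilizer of one pure spinor. Take the spinor attached to the simple root $\alpha=\frac12(e_1-e_2-\dots-e_7+e_8)$. Let $P_7\subset SO_{14}$ stabilize $\langle v_2,\dots,v_7,v_{-8}\rangle$, and let $\det$ be the determinant on that space. Since $\alpha(z)=-1$, the stabilizer of the spinor in the Levi subgroup of $Spin(V)$ maps isomorphically onto
$$\{(t,p)\in F^\times\times P_7:\ t=\det p\}.$$
To find the character, embed $\Pi$ in the unnormalized $\Ind_{P_E}^{E_8}|t|^6$ and restrict functions to the $SL_2$ of $\alpha$. The image is an irreducible principal series. Its Whittaker functional shows that the character is $|t|^6$. Now put
$$R(\chi)=\chi^{-1}\ab^{-7/2}\boxtimes I_7(\chi\ab^{-1/2}),$$
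and define $R(\cA)$ by letting $\cA$ act through $t^{-1}\det p$ in place of $\chi$. Induction in stages gives
\begin{equation}\label{r1}
0\to R(\cS)\to r_1\Pi^\sharp\to\mathcal E\to0 .
\end{equation}
By (M2), the central exponents of $\mathcal E$ are $-2$ and $-1$. Each constituent of $\mathcal E$ has a string whose first two exponents are $(-2,-5)$ or $(-1,-6)$. Those two entries can be interchanged. Hence:
\begin{itemize}
\item[$(*)$] If $\Sigma$ is irreducible and all constituents of $r_1\Sigma$ occur in $\mathcal E$, then $r_1\Sigma=0$.
\end{itemize}
Since $R(\cS)$ has no nonzero $F^\times$-finite vectors, $(*)$ shows that $\Pi_{ps}$ has no irreducible submodule.

\emph{Step 2: the principal series part.} Put $J(\chi)=\chi\ab^{7/2}\rtimes I_7(\chi\ab^{-1/2})$. By second adjointness, \eqref{r1} gives a map $J(\cS)\to\Pi^\sharp$. The functor $r_1$ takes its cokernel to a quotient of $\mathcal E$, hence to zero by $(*)$. So the image is $\Pi_{ps}$, and $r_1\Pi_{sc}=0$.

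Induce in stages through the stabilizer of $\langle v_{-1},v_2,\dots,v_7,v_{-8}\rangle$. This Lagrangian is in our family, since half of its determinant is $-\alpha$. The representation $\ab^{7/2}\times|\det_7|^{-1/2}$ of $GL_8$ has the trivial representation as a quotient, with irreducible kernel $\kappa$. So $J(\cS)$ maps onto $I(\cS)$ with kernel $(\cS\otimes\kappa)\rtimes1$.

For all but finitely many $\chi$ in each component, $\chi\kappa\rtimes1$ is irreducible and has a string beginning with the three unlinked characters $\chi\ab^{7/2}$, $\chi\ab^{-7/2}$, $\chi^{-1}\ab^{-5/2}$. By \eqref{nogen} it does not occur in $\Pi^\sharp$. Each Bernstein component of the image of $(\cS\otimes\kappa)\rtimes1$ is finitely generated, and therefore has finite length. It is zero by Step 1. Thus $I(\cS)$ maps onto $\Pi_{ps}$.

\emph{Step 3: the remaining part.} Let $W$ be an isotropic plane. By (M1), the part of $\Pi_{N(W)}$ that is cuspidal for $SL(W)$ is the cuspidal part of $\Pi(E_7)|\det|^3$. There the cocharacter $e_1+e_2$ acts by $\ab^6$, and $z$ acts as $-1\in SL(W)$. So the cuspidal $GL_2$-constituents of $r_2\Pi^\sharp$ have the form $\tau|\det|^{-7/2}$, where $\tau$ has trivial central character.

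Every such $\tau$ occurs. Indeed, $\mathcal C'$ has a $Spin_{10}$-stable open subset $F^\times\times F^{16}$, on which a root $SL_2$ has a free orbit. So $C_c^\infty(SL_2)$ is a subquotient of $\Pi(E_7)$. This yields $\tau$ up to a quadratic twist, and $\Pi^\sharp$ is invariant under such twists.

Let $\Sigma$ be an irreducible subquotient of $\Pi_{sc}$. A nonzero square-zero representation of $SO_{2m}$, $m\ge2$, has $r_1\ne0$ or $r_2\ne0$. Together with \eqref{nogen}, this shows that the cuspidal support of $\Sigma$ involves only $GL_1$ and $GL_2$. Any string $(\tau_1,\tau_2,\dots)$ of $\Sigma$ begins with some $\tau|\det|^{-7/2}$. If $\tau_j$ lives on $GL_2$, then by \eqref{nogen} the pair $(\tau_j,\tau_{j+1})$ comes from a non-generic representation of $GL_3$ or $GL_4$. This forces $\tau_{j+1}=\tau_j|\det|$. Hence $\Sigma\sim\Sigma_4(\tau)$, and $\Sigma$ has only one string. Each Bernstein component of $\Pi_{sc}$ thus has finitely many irreducible subquotients up to isomorphism. Finitely generated submodules therefore have finite length, and unitarity makes $\Pi_{sc}$ semisimple.

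\emph{Step 4: the other quotients.} Let $\chi$ be unitary or equal to $\ab^{-1/2}$, and let $\Sigma'$ be the irreducible quotient of $I_7(\chi\ab^{-1/2})$. The central exponent of $R(\chi)$ differs from those of $\mathcal E$. So \eqref{r1} gives a nonzero map $\Pi_{ps}\to\chi^{-1}\ab^{-7/2}\rtimes\Sigma'$. By Step 2 and cuspidal support, the constituents of its image are constituents of $I(\chi)$. If $\chi$ is unitary, $I(\chi)$ is irreducible. If $\chi=\ab^{-1/2}$, then $\Sigma'$ is not spherical by (D), so the only possible constituent is $\Sigma_4(\St)$. Twisting gives $\Sigma_4(\chi_0\St)$.
\end{proof}

Let $\mathfrak m_\chi=\mathfrak m_{\chi^{-1}}$ be the annihilator of $I(\chi)$ in the Bernstein center.

\begin{lem}\label{fibre}
Suppose $e(\chi)\ge\frac12$ and $\chi^2\ne\ab$. Then $\Pi_{ps}/\mathfrak m_\chi\Pi_{ps}$ is a quotient of $I(\cA_\chi)$, for a finite-dimensional module $\cA_\chi$ whose constituents all equal $\chi$.
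\end{lem}
\begin{proof}
The Bernstein center acts on $I(\cS)$ through $\cS$, and $\cS/\mathfrak m_\chi\cS$ is a sum $\cA_\chi\oplus\cA_{\chi^{-1}}$ of generalized eigenspaces. Let $C$ be the cokernel of $I(\cA_\chi)\to\Pi_{ps}/\mathfrak m_\chi\Pi_{ps}$. By naturality of the adjunction, $R(\cS)\to r_1C$ factors through $R(\cA_{\chi^{-1}})$. So the central exponents of $r_1C$ lie in $\{e(\chi)-\frac72,-2,-1\}$, and are at least $-3$.

On the other hand, apply \eqref{geom} with $k=8$ and $l$ odd. Every constituent of $I(\chi)$ has a string in which $\chi^{-1}\ab^{-7/2}$ appears, preceded only by characters $\chi\ab^{j-7/2}$ with $j\ge0$. Since $\chi^2\ab^j\ne\ab^{\pm1}$, this entry can be moved to the front. Its exponent is at most $-4$. So $C=0$.
\end{proof}

\section{Towers of correspondences}

\subsection{Descent}
For $1\le n\le4$, let $X_n$ denote either
$$X_n(\chi)=I_{2n}(\chi)\oplus I_{2n}(\chi)^c\quad\text{or}\quad X_n(\tau)=\Sigma_n(\tau)\oplus\Sigma_n(\tau)^c,$$
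with $\tau$ square-integrable. Put $X_0=\mathbb C$. For an isotropic plane $\langle w,y\rangle$, put $\cD X=X_{N(w),\psi_y}$. If $X$ is square-zero, this is the space of Whittaker coinvariants for $GL_2$ in $X_{N(\langle w,y\rangle)}$. Let $o(m)$ be $1$ for odd $m$ and $0$ for even $m$.

\begin{lem}\label{tower}
The representation $X_n$ is square-zero, and $\cD X_n\cong X_{n-1}$. The scalar $t\in GL(\langle w,y\rangle)$ acts on $\cD X_n$ by $|t|^{2n-2}$. The central exponents of $r_mX_n(\tau)$ are at least $-mn+(m^2+o(m))/4$.
\end{lem}
\begin{proof}
For $X_n(\chi)$, use Lemma \ref{sq} and the term $j=l=1$ of \eqref{geom}. For supercuspidal $\tau$, we saw that $\Sigma_4(\tau)$ is square-zero with a single string. That string is regular, so it has multiplicity one. Hence $r_2\Sigma_n(\tau)=\tau|\det|^{1/2-n}\boxtimes\Sigma_{n-1}(\tau)$, and all the assertions follow.

Let $\tau=\chi_0\St$ and $\chi=\chi_0\ab^{1/2}$. For $n\ge2$, neither constituent of $I_{2n}(\chi)$ is a character, so neither is killed by $\cD$. Exactness gives $\cD\Sigma_n(\tau)\sim\Sigma_{n-1}(\tau)$. The term $(j,l)$ of $r_mI_{2n}(\chi)$ has central exponent
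$$-mn+\tfrac14m^2+\tfrac14(j-l)(j-l+2).$$
This satisfies the bound unless $l=j+1$. In that case the two segments are nested, their product is irreducible, and every constituent has a string beginning with $\chi_0\ab^{-n}$. But the $\chi_0\ab^{-n}$-part of $r_1I_{2n}(\chi)$ is the irreducible module $\chi_0\ab^{-n}\boxtimes I_{2n-1}(\chi_0)$. It belongs to the quotient of $I_{2n}(\chi)$, because that quotient embeds in $I_{2n}(\chi^{-1})$. So these terms do not contribute to $\Sigma_n(\tau)$.
\end{proof}

\begin{defn}
A \emph{pair of level} $n\le4$ consists of Witt-equivalent quadratic spaces $A,B$ of dimensions $a,b$, with $a+b=4n$ and $a-b\in\{0,2\}$. The spaces must be split, except that spaces of dimension $4$ need only be isotropic, and spaces of dimension $2$ are arbitrary. If $a=b$, we identify $A$ with $B$.
\end{defn}

We restrict $X_n$ to $SO(A)\times SO(B)\subset SO(A\oplus-B)$, and put
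$$\Theta_n(\sigma')=(X_n\otimes\sigma')_{SO(B)}.$$
Irreducible representations $\sigma,\sigma'$ \emph{correspond} if $\sigma\boxtimes\sigma'$ is a quotient of $X_n$. Since $X_n$ extends to $O_{4n}$, this depends only on equivalence classes. It holds exactly when $\sigma$ is a quotient of $\Theta_n(\sigma')$, and it is symmetric when $a=b$.

The representation $X_1(\tau)$ is the sum of the pullbacks of $\tau$ by the two projections $SO_4\to PGL_2$. If $a=3$, each projection is an isomorphism on $SO(A)$. If $a=2$, they restrict to $(t,t')\mapsto tt'^{\pm1}$, with values in a torus isomorphic to $SO(A)$. So the subquotients of $\Theta_1(\sigma')$ are $\tau$ in the first case and $\sigma'^{\pm1}$ in the second.

\subsection{Jacquet modules}
We need an analogue of Kudla's filtration \cite{K}. Let $W\subset A$ be isotropic of dimension $k$. The Jacquet module of $X_n$ along $N(W)\cap SO(A)$ is the space of sections of a sheaf on $\Hom(W,B)$, with stalks $(X_n)_{N(W),\psi_\xi}$. It is supported on the $\xi$ with isotropic image. Filter it by the rank $j$ of $\xi$, and let $\cF_j$ be the graded pieces, normalized as Jacquet modules for $SO(A)$. The piece $\cF_k$ is a submodule.

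\begin{prop}\label{kudla}
Let $\sigma'$ have finite length.
\begin{enumerate}
\item If $A=B$ is split, then $(\cF_k\otimes\sigma')_{SO(B)}\cong\Theta_{n-k}(r_k\sigma')$, with $GL(W)$ acting through $r_k\sigma'$.
\item For $X_n(\tau)$, each exponent of the center of $GL(W)$ on the homology $H_*(SO(B),\cF_j\otimes\sigma')$ is at least
$$e'+\tfrac14\bigl(d(d+b-a)+o(d)\bigr),\qquad d=k-j,$$
for some central exponent $e'$ of $r_j\sigma'$. Here $e'=0$ if $j=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For an isotropic $j$-space $Y\subset B$, let $\cF_Y$ be the space of sections over the surjections $W\to Y$. The radical of the stabilizer of $Y$ in $SO(B)$ lies in $N(W\oplus Y)$, so it acts trivially on $\cF_Y$. Thus $\cF_j$ is parabolically induced from $\cF_Y$, summed over the families of $Y$. By Shapiro's lemma, the homology in question is that of the Levi subgroup on $\cF_Y\otimes r_j\sigma'$, twisted by the inverse square roots of the two modular characters.

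(2) The scalar $t\in GL(W\oplus Y)$ fixes every $\xi$, and acts on each stalk through $(X_n)_{N(W\oplus Y)}$. Put $m=k+j$. By Lemma \ref{tower}, its exponents on $\cF_Y$ are at least
$$-mn+\tfrac14(m^2+o(m))+\tfrac12m(4n-m-1).$$
The center of $GL(Y)$ acts trivially on homology. So we obtain a bound for the center of $GL(W)$ by adding $e'$ and subtracting $\frac12k(a-k-1)+\frac12j(b-j-1)$. This is the stated bound.

(1) Let $\xi:W\to Y$ be bijective. Write $W=Fw\oplus W'$ and $y=\xi w$. The group $N(W)$ is transitive on the base $y+W'$ of the sheaf in Lemma \ref{lines}. Integration over that base gives
$$(X_n)_{N(W),\psi_\xi}\cong(\cD X_n)_{N(W'),\psi_{\xi|W'}},$$
which is $X_{n-k}$ by induction. The stabilizer of $\xi$ in $GL(W)\times GL(Y)$ is a copy of $GL(W)$. Consider its element that scales $w$ by $t$ and fixes $W'$. It acts on $\cD X_n$ by $|t|^{2n-2}$ and scales the base by $t^{-1}$. So it acts on the stalk at $\xi$ by $|t|^{2n-2-(k-1)}$. Such elements generate $GL(W)$, which therefore acts by $|\det|^{2n-k-1}$. This is the product of the square roots of the two modular characters. After normalization, $\cF_Y=C_c^\infty(GL_k)\otimes X_{n-k}$, and (1) follows.
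\end{proof}

\begin{cor}\label{temp}
For $X_n(\tau)$ and irreducible tempered $\sigma'$, every irreducible subquotient of $\Theta_n(\sigma')$ is tempered.
\end{cor}
\begin{proof}
The case $n=1$ was described above. Otherwise apply Casselman's criterion, noting that $d(d-2)+o(d)\ge0$ for every integer $d$.
\end{proof}

\subsection{The Bernstein center}

\begin{prop}\label{center}
On $X_n(\tau)$, the operator $z_\gamma^A-z_\gamma^B$ equals $0$ if $a=b$, and $\tr\lambda_\tau(\gamma)$ if $a=b+2$.
\end{prop}
\begin{proof}
First consider $I_{2n}(\chi)$, assuming only that $A,B$ are Witt-equivalent with quasi-split groups and $a-b\in\{0,2\}$. Restriction to the dense orbit of Lagrangians meeting $B$ trivially is injective. It embeds $I_{2n}(\chi)$ in $C^\infty(SO(B))$ if $a=b$, and in $\chi\rtimes C^\infty(SO(B))$ if $a=b+2$. The left and right actions of $z_\gamma^B$ agree, because $\lambda_{\sigma^\vee}=\lambda_\sigma$. So the identity holds on $I_{2n}(\chi)$, with $\chi\oplus\chi^{-1}$ in place of $\lambda_\tau$. This settles the case $\tau=\chi_0\St$.

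Let $\tau$ be supercuspidal and $n\ge2$. We restrict automorphic forms, in the spirit of \cite{BS}. Choose a totally real field $K$ of even degree with a completion $K_v=F$. Let $Q=\langle1\rangle\oplus Q^0$ be the norm form of the quaternion algebra over $K$ ramified exactly at infinity. Put $\dot V=Q^{\oplus n}$. The subspaces $Q^{\oplus r}\oplus\langle1\rangle$ and $Q^{\oplus r}\oplus Q^0$ are split at all finite places. If $a$ is odd, let $\dot A$ be the one of dimension $a$. If $a$ is even, let $\dot A$ be a hyperplane in the one of dimension $a+1$, with the discriminant of $A$ at $v$. Then $H=SO(\dot A)\times SO(\dot A^\perp)$ is definite and quasi-split at all finite places. At $v$ we recover our pair, up to scaling the forms.

By \cite{C}, there is a cuspidal representation $\dot\tau$ of $PGL_2$ over $K$ with $\dot\tau_v=\tau$ and discrete series of large weight at infinity. The parameter $\dot\tau\boxtimes S_{2n}$ is simple, so the multiplicity formula imposes no condition. By (T) and (L), there is an automorphic representation $\dot\Sigma$ of $SO(\dot V)$ with this parameter and with $\dot\Sigma_v\sim\Sigma_n(\tau)$. At almost every place, $\dot\Sigma$ is a constituent of a degenerate principal series $I_{2n}(\chi)$, where $\chi\oplus\chi^{-1}$ is the parameter of $\dot\tau$.

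Restrict the forms in $\dot\Sigma$ to $H$. The image is semisimple, and each constituent $\dot\sigma\boxtimes\dot\sigma'$ is a quotient of $\dot\Sigma$. The first paragraph compares their Satake parameters. By strong multiplicity one for isobaric representations, the Arthur parameter of $\dot\sigma$ is that of $\dot\sigma'$, with $\dot\tau$ added if $a=b+2$. By (T) and (L), the same relation holds for the infinitesimal characters at $v$.

Let $\Delta$ be the difference of the two sides of the proposed identity, acting at $v$. We have shown that $(\Delta f)(1)=0$ for all $f\in\dot\Sigma$. Since $\Delta$ commutes with translations away from $v$, weak approximation gives $\Delta f=0$.
\end{proof}

Thus, for irreducible $\sigma'$, all irreducible subquotients of $\Theta_n(\sigma')$ have infinitesimal character $\lambda_{\sigma'}$ or $\lambda_{\sigma'}\oplus\lambda_\tau$, according as $a=b$ or $a=b+2$. By (L) and the Nullstellensatz, $\Theta_n(\sigma')$ is killed by an ideal of finite codimension in the Bernstein center. So if it is nonzero, it has an irreducible quotient.

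\section{Local theta correspondences}

\subsection{Degenerate principal series}\label{doubling}
Let $A=B$ be split of dimension $2n$. We recall two facts from the doubling method \cite{KR}. First, $\sigma\boxtimes\sigma^\vee$ is a quotient of $I_{2n}(\chi)$ for every irreducible $\sigma$ and every $\chi$, if we induce from the stabilizer of the diagonal. Second, $I_{2n}(\cA)$ is filtered according to $d=\dim(L\cap A)$. The piece $d=0$ is $\cA\otimes C_c^\infty(SO(A))$. The piece $d\ge1$ is normalized induced from stabilizers of isotropic $d$-spaces, with $GL_d\times GL_d$ acting by
$$\cA(\det g\det g')\,|\det g\det g'|^{d/2}.$$
The next proof follows the use of derivatives in \cite{GT}.

\begin{prop}\label{diag}
If $e(\chi)>-\frac12$ and $\sigma,\sigma'$ correspond in $X_n(\chi)$, then $\sigma\sim\sigma'$.
\end{prop}
\begin{proof}
We use induction on $n$. We may assume that some piece $d\ge1$ carries an invariant form against $\sigma\boxtimes\sigma'$. Then $r_1\sigma$ has a constituent on which $GL_1$ acts by $\beta=\chi^{-1}\ab^{1/2-d}$. Note that $e(\beta)<0$. Let $J_\beta$ denote the generalized $\beta$-eigenspace of $r_1$.

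For $k=1$, the group $GL_1$ acts on the constituents of $\cF_0$ by $\chi^{\pm1}\ab^{1/2}$, and neither character is $\beta$. By Proposition \ref{kudla}(1), $J_\beta^r\sigma$ is a quotient of a multiple of $\Theta_{n-r}(J_\beta^r\sigma')$ for every $r$. By symmetry, the largest $r$ with $J_\beta^r\ne0$ is the same for $\sigma$ and $\sigma'$. Since $\beta\ne\beta^{-1}$, the constituents of this highest derivative $J_\beta^r\sigma$ lie in one equivalence class, which together with $r$ determines the class of $\sigma$ \cite{GT}. The highest derivatives of $\sigma$ and $\sigma'$ correspond in $X_{n-r}(\chi)$, so induction applies.
\end{proof}

\subsection{Tempered representations}

\begin{lem}\label{bessel}
Let $SO(A)$ be quasi-split with $a\ge4$, and let $\sigma$ be irreducible and tempered. There is a decomposition $A=\mathbb H\oplus Fx\oplus B'$, with $\mathbb H$ a hyperbolic plane, and an irreducible tempered representation $\rho'$ of $SO(B')$ with $m(\sigma,\rho')\ne0$.
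\end{lem}
\begin{proof}
Let $U\subset SO(A)$ be the radical of the stabilizer of an isotropic line, and $U_0\supset U$ a maximal unipotent subgroup. The matrix coefficients of $\sigma$ are bounded by multiples of Harish-Chandra's function $\Xi$. On $U_0$, the function $\Xi$ is the convolution of the spherical vector, restricted to the open cell, with its reflection. That vector lies in $L^r(U_0)$ for all $r>1$, by the convergence of intertwining integrals. Young's inequality gives $\Xi\in L^2(U_0)$, and smoothness gives $\Xi\in L^2(U)$.

The Fourier transform of a nonzero matrix coefficient on $U$ therefore cannot be supported on the null cone. So $\sigma_{U,\psi_x}\ne0$ for some non-isotropic $x$. Such a nonzero Bessel module of a tempered representation has an irreducible tempered quotient \cite[Proposition 1.6]{JZ}.
\end{proof}

Fix a square-integrable $\tau$. For a pair $(A,B)$, consider the relation
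\begin{equation}\label{rule}
\begin{cases}
\phi_\sigma=\phi_{\sigma'},\quad\eta_\sigma\eta_{\sigma'}=\ve_\tau&\text{if }a=b,\\
\phi_\sigma=\phi_{\sigma'}\oplus\phi_\tau,\quad\eta_\sigma(s\oplus1)=\eta_{\sigma'}(s)\text{ for all }s&\text{if }a=b+2.
\end{cases}
\end{equation}
It does not depend on the Whittaker datum. Given $\sigma'$, at most one class $\sigma$ satisfies it; in the second case this uses $\eta_\sigma(-1)=1$.

\begin{prop}\label{tempered}
Irreducible tempered representations $\sigma,\sigma'$ correspond in $X_n(\tau)$ if and only if \eqref{rule} holds.
\end{prop}
\begin{proof}
We use induction on $n$. Let $n=1$. If $a=3$, both conditions say that $\sigma=\tau$. If $a=2$, the characters correspond exactly when $\sigma\sim\sigma'$ and $m(\tau,\sigma)\ne0$. By (GP), this is \eqref{rule}.

Let $n\ge2$, and choose $x,B',\rho'$ for $\sigma$ as in Lemma \ref{bessel}. Since $B$ is isotropic, we can write $B=Fx'\oplus A'$ with $q(x')=q(x)$. Then $(A',B')$ is a pair of level $n-1$. The Gross--Prasad pairs $(A,B')$ and $(B,A')$ have isometric even spaces and Witt-equivalent odd spaces. So they use the same Whittaker datum.

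The module $(X_n)_{U,\psi_x}$ is the space of sections of a sheaf on the set of isotropic vectors $x+y$ with $y\in B$. This set is $SO(B)/SO(A')$, and the stalk is $\cD X_n$. Hence
$$(X_n)_{U,\psi_x}\cong\ind_{SO(A')}^{SO(B)}X_{n-1}$$
as representations of $SO(B')\times SO(B)$. Taking invariant forms against $\rho'\boxtimes\sigma'$ gives
\begin{equation}\label{seesaw}
m(\Theta_n(\sigma'),\rho')=m(\sigma',\Theta_{n-1}(\rho')).
\end{equation}

Suppose that $\sigma,\sigma'$ correspond. Their parameters are related as in \eqref{rule}, by Proposition \ref{center} and temperedness. The left side of \eqref{seesaw} is nonzero. The module $\Theta_{n-1}(\rho')$ is a union of modules of finite length, so it has an irreducible subquotient $\rho$ with $m(\sigma',\rho)\ne0$. By Corollary \ref{temp}, $\rho$ is tempered, and Proposition \ref{center} gives its parameter. If $a=b$, then $\phi_\rho=\phi_{\rho'}\oplus\phi_\tau$, and (GP) gives
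\begin{equation}\label{even}
\eta_\sigma(s)=\ve(\phi_{\rho'},\phi_\sigma^s),\qquad\eta_{\sigma'}(s)=\ve(\phi_{\rho'}\oplus\phi_\tau,\phi_\sigma^s).
\end{equation}
If $a=b+2$, then $\phi_\rho=\phi_{\rho'}$, and (GP) gives
\begin{equation}\label{odd}
\eta_\sigma(s)=\ve(\phi_\sigma^s,\phi_{\rho'}),\qquad\eta_{\sigma'}(s)=\ve(\phi_{\sigma'}^s,\phi_{\rho'}).
\end{equation}
In both cases \eqref{rule} follows.

Conversely, assume \eqref{rule}. The first formula in \eqref{even} or \eqref{odd} holds by (GP), and so the second holds too. Define a tempered representation $\rho$ of $SO(A')$ by
$$\begin{cases}\phi_\rho=\phi_{\rho'}\oplus\phi_\tau,\quad\eta_\rho(s)=\ve(\phi_\rho^s,\phi_{\sigma'})&\text{if }a=b,\\ \phi_\rho=\phi_{\rho'},\quad\eta_\rho(s)=\ve(\phi_{\sigma'},\phi_\rho^s)&\text{if }a=b+2.\end{cases}$$
It exists because $\eta_\rho(-1)=\eta_{\sigma'}(-1)=1$. By (GP), $m(\sigma',\rho)\ne0$. Also by (GP), $\eta_{\rho'}(s)$ equals $\ve(\phi_{\rho'}^s,\phi_\sigma)$ in the first case and $\ve(\phi_\sigma,\phi_{\rho'}^s)$ in the second. So $(\rho,\rho')$ satisfies \eqref{rule} at level $n-1$. By induction, $\rho$ is a quotient of $\Theta_{n-1}(\rho')$. Now \eqref{seesaw} shows that $\Theta_n(\sigma')\ne0$. It has an irreducible quotient, which is tempered and satisfies \eqref{rule} by the first half of the proof. That quotient is equivalent to $\sigma$.
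\end{proof}

\subsection{Non-tempered representations}
From now on $A=B=V_i$.

\begin{prop}\label{all}
Arbitrary irreducible representations $\sigma,\sigma'$ correspond in $X_4(\tau)$ if and only if \eqref{rule} holds.
\end{prop}
\begin{proof}
By the Langlands classification, $\sigma$ is the unique irreducible submodule of some $\delta\rtimes\sigma_0$. Here $\sigma_0$ is tempered, and $\delta$ is an irreducible representation of $GL_k$ whose Langlands exponents are all negative. Let $\mu\le0$ be the central exponent of $\delta$. Langlands' lemma on exponents gives three facts:
\begin{itemize}
\item $\mu$ is the least central exponent of any $r_l\sigma$, $l\ge0$;
\item $k$ is the least $l$ for which it is attained;
\item the part of $r_k\sigma$ with exponent $\mu$ is $\delta\boxtimes\sigma_0$.
\end{itemize}
Define $\delta',\sigma_0',k',\mu'$ in the same way for $\sigma'$.

When $a=b$, the term added to $e'$ in Proposition \ref{kudla}(2) is positive for $d>0$. So all central exponents of $\Theta_4(\sigma')$ are at least $\mu'$. The pieces with $d>0$ do not contribute to the exponent $\mu'$ in any homological degree. By Proposition \ref{kudla}(1), this exponent does not occur for $\dim W<k'$. For $\dim W=k'$, the part of the Jacquet module with this exponent is exactly
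\begin{equation}\label{lead}
\delta'\boxtimes\Theta_{4-k'}(\sigma_0').
\end{equation}

Suppose that $\sigma,\sigma'$ correspond. Then $\mu\ge\mu'$, so $\mu=\mu'$ by symmetry. Likewise $k=k'$. By \eqref{lead}, $\delta=\delta'$, and $\sigma_0,\sigma_0'$ correspond in $X_{4-k}(\tau)$. We have $\phi_\sigma=\phi_\delta\oplus\phi_{\sigma_0}\oplus\phi_\delta^\vee$. The component groups of $\phi_\sigma$ and $\phi_{\sigma_0}$ agree, compatibly with $\eta$ and $\ve_\tau$. So Proposition \ref{tempered} gives \eqref{rule}.

Conversely, \eqref{rule} and Proposition \ref{tempered} show that \eqref{lead} is nonzero. Then $\Theta_4(\sigma')$ has an irreducible quotient, which is equivalent to $\sigma$ by what we have just proved.
\end{proof}

\subsection{The correspondence for $E_8$}

\begin{thm}\label{so}
Let $\sigma,\sigma'$ be irreducible representations of $SO(V_i)$. Then $\sigma\boxtimes\sigma'$ is a quotient of $\Pi^\sharp\oplus(\Pi^\sharp)^c$ if and only if $\phi_\sigma=\phi_{\sigma'}$ and $\eta_\sigma\eta_{\sigma'}=\ve_\tau$ for some irreducible tempered $\tau$.
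\end{thm}
\begin{proof}
If $\tau$ is a principal series, then $\ve_\tau=1$ and the condition says that $\sigma\sim\sigma'$. Such pairs occur, by Theorem \ref{res} and \S\ref{doubling}. If $\tau$ is square-integrable, the pair occurs by Theorem \ref{res} and Proposition \ref{all}.

For the converse we may assume $\sigma\not\sim\sigma'$. Consider the right exact functor
$$\cM(X)=(X\otimes\sigma^\vee\otimes\sigma'^\vee)_{SO(V_i)\times SO(V_i)}.$$
After replacing $\sigma'$ by $\sigma'^c$ if necessary, $\cM(\Pi^\sharp)\ne0$. Suppose that the condition fails. Then $\cM(X_4(\tau))=0$ for all square-integrable $\tau$, so $\cM(\Pi_{ps})\ne0$.

Apply $\cM$ to the filtration of $I(\cS)$. The piece $d=0$ gives zero. On the piece $d\ge1$, the $d$-th powers in $F^\times$ act through the center of $GL_d$ on $r_d\sigma^\vee$, and hence through a finite-dimensional algebra. The $d$-th powers have finite index. So the Bernstein center of $SO(V)$ acts on $\cM(I(\cS))$, and on its quotient $\cM(\Pi_{ps})$, through a finite-dimensional algebra. Therefore $\cM(X)\ne0$ for some $X=\Pi_{ps}/\mathfrak m_\chi\Pi_{ps}$ with $e(\chi)\ge0$. This $X$ has finite length, and its constituents are constituents of $I(\chi)$.

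By Proposition \ref{diag}, $\cM(I(\chi))=0$. There are three cases.
\begin{itemize}
\item If $e(\chi)<\frac12$, then $I(\chi)$ is irreducible, so $\cM(X)=0$.
\item If $\chi^2=\ab$, the constituents are a quotient of $I(\chi)$ and $\Sigma_4(\chi_0\St)$, so $\cM(X)=0$.
\item Otherwise Lemma \ref{fibre} gives $\cM(X)=0$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(1) Twisting $I(\chi)$ by a quadratic character $\chi_0$ of the spinor norm gives $I(\chi\chi_0)$. So for unitary $\chi$ with $\chi^4\ne1$, the restriction of $I(\chi)$ to $\Omega(V)$ is irreducible, and infinitely many of these restrictions are distinct. Each is a quotient of $\Pi^+$, by Theorem \ref{res} and Frobenius reciprocity. Hence so is any finite sum of distinct ones. Each maps onto $\sigma\boxtimes\sigma^\vee$, and so onto $\pi\boxtimes{}^g\pi^\vee$.

(2) Suppose that $\pi\boxtimes{}^g\pi'$ is a quotient of $\Pi$. Then $z$ acts trivially on it, so it is a quotient of $\Pi^+$, and of $\Pi^\sharp$. By Frobenius reciprocity, $\Pi^\sharp$ has an irreducible $SO(V_i)\times SO(V_i)$-quotient containing it. The first factor is a quadratic twist of $\sigma$, and after twisting $\Pi^\sharp$ we may assume it is $\sigma$. Now apply Theorem \ref{so}.

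Conversely, the restriction of $\Pi^\sharp\oplus(\Pi^\sharp)^c$ to $\Omega(V)$ is a sum of conjugates of $\Pi^+$ by elements of $1\times O(V_i)$. If $\sigma\boxtimes\sigma'$ is a quotient of this sum, then $\pi\boxtimes\pi'$ is a quotient of one summand.
\end{proof}

\section{Examples}

\subsection{Spherical representations}

\begin{cor}
Let $\pi,\pi'$ be irreducible representations of $G$, with $\pi$ spherical. Then $\pi\boxtimes\pi'$ is a quotient of $\Pi$ if and only if $\pi'$ is conjugate to $\pi$ under $G_{ad}(F)$. If $\pi'$ is also spherical, or if $\pi$ is a full principal series, this means $\pi'\cong\pi$.
\end{cor}
\begin{proof}
The center acts trivially on $\pi$, so we may use any $i$. Since $-1$ lies in the Weyl group, $\pi$ is self-dual. Conjugates of $\pi$ are indexed by the quotient of $G_{ad}(F)$ by $G_{ad}(\mathcal O_F)$ and the image of $G$. This quotient is $(\mathbb Z/2)^2$, and each of its elements comes from some $SO(V_i)$. So every conjugate occurs, by part (1) of the Main Theorem.

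For the converse, take $\sigma$ spherical. The component group of an unramified $\phi$ has order at most two, and its characters have the form $s\mapsto\det\phi^s(u)$. By part (2) and (L), $\pi'$ is $G_{ad}(F)$-conjugate to $\pi$ or to $\iota_i\pi$, where $\iota_i$ is the diagram involution fixing $V_i$. We may assume that the second alternative holds for every $i$. Then the Satake class of $\pi$ in $PSO_8(\mathbb C)$ is fixed by the triality $\iota_1\iota_2$. It has one, two or four lifts to a class in $Spin_8(\mathbb C)$, so one lift is fixed by triality. That lift has equal traces in the three eight-dimensional representations. Hence it is fixed by every $\iota_i$, and $\iota_i\pi\cong\pi$.

Finally, conjugation by $G_{ad}(F)$ preserves each principal series, which gives the last assertion.
\end{proof}

In particular, the irreducible quotients of the global lifts of \cite[\S5]{We} have the expected Satake parameter at every prime where both representations are spherical. No temperedness is needed.

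\subsection{A generic representation paired with a non-generic one}
Let $\phi_0$ be the sum of four quadratic characters forming a group, and let $\phi=\phi_0\oplus\phi_0$. Take $s$ with $\phi^s=\phi_0$. Then $\det\phi^s=1$, so every generic member of the packet has $\eta(s)=1$. For $\chi^2=1$, the sign $\epsilon(\frac12,\chi\St)\chi(-1)$ is $-1$ if $\chi=1$, and $+1$ otherwise. So $\ve_{\St}(s)=-1$, while $\ve_{\St}(-1)=1$. Theorem \ref{so} pairs the generic representation $(\phi,1)$ with $(\phi,\ve_{\St})$, which is generic for no Whittaker datum. Their constituents on $G$ are not conjugate under any automorphism of the algebraic group.

\subsection{Members of a packet which are not paired}
Let $\phi_0=1\oplus S_3$, where $S_3$ is the three-dimensional representation of $SL_2(\mathbb C)$. If $\phi_\tau$ is trivial on $SL_2(\mathbb C)$, then $\ve(\phi_\tau,\phi_0)=\epsilon(\frac12,\phi_\tau)^4=1$. If $\tau=\chi_0\St$, then $\phi_\tau\otimes\phi_0=\chi_0(S_2\oplus S_2\oplus S_4)$, whose root number is $-1$ only for $\chi_0=1$. So $\ve(\phi_\tau,\phi_0)=-1$ exactly when $\tau=\St$.

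Now let $\phi=\phi_0\oplus\chi\phi_0$, with $\chi$ a nontrivial quadratic character. Let $s_1,s_2$ act by $-1$ on the first and second summand respectively. There is a character $\eta$ with $\eta(s_1)=\eta(s_2)=-1$, and it satisfies $\eta(-1)=1$. It is not of the form $\ve_\tau$, since $\tau$ cannot be both $\St$ and $\chi\St$. So the discrete series representations $(\phi,1)$ and $(\phi,\eta)$ lie in one $L$-packet, but are not paired in Theorem \ref{so}.

\end{document}
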